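\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\im}{\mathrm i}
\newcommand{\re}{\mathrm{re}}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Cont}{Cont}

\begin{document}

\title[Orderability of contact toric manifolds]{Orderability of contact toric manifolds and displaceability of their pre-Lagrangian fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

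\begin{abstract}
We determine which compact contact toric manifolds are orderable, and which contain a non-displaceable pre-Lagrangian toric fiber. Such a manifold is orderable if and only if one of its fibers is stably non-displaceable. This happens exactly when the action is free, or the manifold is of Reeb type and moving all facets of its moment cone inwards by lattice distance one gives a polyhedron that is not Delzant. Marinkovi\'c and Pabiniak conjectured that all fibers of a non-orderable contact toric manifold are displaceable. We prove that this holds with exactly one exception, an overtwisted $\Sp^1\times\Sp^2$, and that the converse always holds. We also show that the action is free if and only if no fiber is displaceable, which settles the open case of non-trivial $\T^3$-bundles over $\Sp^2$.
\end{abstract}

\maketitle

\section{Introduction}

A closed symplectic toric manifold always has both displaceable and non-displaceable Lagrangian fibers. Marinkovi\'c and Pabiniak \cite{MP} found that in a contact toric manifold either kind can be missing. All pre-Lagrangian fibers of the standard spheres, and of the ideal boundaries of $T^*\T^k\times\C^r$ with $r\ge1$, are displaceable. For most free toric actions no fiber is. Their paper leaves two problems.
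\begin{itemize}
\item[(A)] Are all fibers of a non-orderable compact contact toric manifold displaceable? A positive answer is Conjecture 1.3 of \cite{MP}.
\item[(B)] Are the fibers of the non-trivial $\T^3$-bundles over $\Sp^2$ non-displaceable?
\end{itemize}
We solve both, and for (A) we classify the orderable contact toric manifolds.

Throughout, $V$ is a compact connected contact toric manifold of dimension $2d-1\geq3$, and a \textbf{fiber} is a $d$-dimensional orbit. If $V$ is of Reeb type, its moment cone is a strictly convex cone
$$C=\{u\in\R^d \mid \ell_i(u)\ge0,\ i=1,\dots,N\},\qquad \ell_i(u)=\langle u,v_i\rangle,$$
where the $v_i\in\Z^d$ are the primitive inward normals of the facets. We put
$$P=\{u\in\R^d\mid \ell_i(u)\geq1,\ i=1,\dots,N\}.$$
As usual, $P$ is \textbf{Delzant} if the normals of the facets through each vertex form a basis of $\Z^d$.

\begin{theorem}\label{main}
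The following are equivalent.
\begin{enumerate}[(i)]
\item $V$ is orderable.
\item Some fiber of $V$ is stably non-displaceable.
\item The action is free, or $V$ is of Reeb type and $P$ is not Delzant.
\end{enumerate}
\end{theorem}

In particular every overtwisted contact toric $3$-manifold is non-orderable. One of these is
$$M_{0,2\pi}=\big(\Sp^1\times\Sp^2,\ \ker(\cos t\,d\theta_1+\sin t\,d\theta_2)\big),$$
where $t\in[0,2\pi]$ and $\theta_2$ are polar coordinates on $\Sp^2$.

\begin{theorem}\label{conj}
If $V$ is not orderable then all its fibers are displaceable, unless $V$ is $M_{0,2\pi}$ up to a reparametrization of the torus. The manifold $M_{0,2\pi}$ is not orderable and has exactly one non-displaceable fiber, namely $\{t=\pi\}$.
\end{theorem}

Thus the conjecture in (A) is true in every dimension greater than $3$, and has a single counterexample in dimension $3$. By Theorem \ref{main}, its converse and its stable version have no exceptions. The next result answers (B).

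\begin{theorem}\label{free}
The action on $V$ is free if and only if no fiber is displaceable. In that case all fibers are stably non-displaceable.
\end{theorem}

\begin{example}
If $V$ is a prequantization of a monotone toric manifold, all facets of $P$ pass through one point. So $V$ is orderable unless it is the standard sphere.

Next let $V$ be the prequantization of $\CP^{n-1}\times\CP^{m-1}$ with class $(a,b)$. Its cone is $\{x_i,y_j\geq0\mid\sum x_i=as,\ \sum y_j=bs\}$. If $bn=am$, the polyhedron $P$ is not simple. If $bn>am$, the normals at each vertex have determinant $\pm a$. Hence $V$ is non-orderable exactly when $a=1$ and $bn>m$, or $b=1$ and $am>n$. For $\CP^1\times\CP^1$ these are the classes $(1,k)$ and $(k,1)$ with $k\geq2$.
\end{example}

Several cases were known. Non-orderability was proved by Eliashberg, Kim and Polterovich \cite{EKP} for spheres and for the boundaries of $T^*\T^k\times\C^r$ with $r\geq2$. Hedicke and Shelukhin \cite{HS} added the case $r=1$, and prequantizations coming from subcritical polarizations. Hedicke \cite{He} recently gave the first overtwisted example; it is the toric sphere denoted $M_{0,3\pi/2}$ below.

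On the rigid side, orderability and a non-displaceable fiber were obtained for cosphere bundles of tori \cite{EP}, for certain prequantizations of even monotone toric manifolds \cite{BZ}, and for lens spaces \cite{GKPS}. Sun, Uljarevi\'c and Varolgunes \cite{SUV}, using \cite{BKK}, found non-displaceable fibers in monotone prequantizations of minimal Chern number at least two whose Euler class is not invertible in quantum cohomology. Cant, Kilgore and Zhang \cite{CKZ} proved orderability for many finite quotients of aspherically filled manifolds. We make no assumption on monotonicity, fillings or the fundamental group. We do not, however, determine all the non-displaceable fibers of an orderable manifold of Reeb type.

Our displacements use McDuff's probes \cite{Mc}. Deflecting one probe by another is an idea of Abreu, Borman and McDuff \cite{ABM}. We iterate it, in the contact category, to handle probes that leave the moment cone. Deducing non-orderability from contact isotopies with small conformal factor follows \cite{EKP,HS}. Non-displaceability comes from Givental's equivariant generating functions \cite{Gv}, used here with integer coefficients. This lets us work with critical points of the superpotential over $p$-adic fields, which Example \ref{padic} shows cannot be omitted from our criterion.

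\medskip
{\bf Organization.} Section \ref{background} recalls the classification of contact toric manifolds and gives a test for non-orderability. Section \ref{methods} develops the displacement methods. In Section \ref{flexible} we apply them to the manifolds violating condition (iii). Section \ref{rigid} treats the manifolds satisfying (iii) and completes the proofs of the three theorems.

\section{Background on contact toric manifolds and orderability}\label{background}

\subsection{Fibers and their stabilizations.}
Let $SV$ be the symplectization and $\Phi\colon SV\to\R^d$ its moment map. A fiber $L\subset V$ is the image of a Lagrangian orbit $\widetilde L\subset SV$. It is \textbf{displaceable} if a contact isotopy moves it off itself. It is \textbf{stably non-displaceable} if no contact isotopy of $(V\times T^*\Sp^1,\ker(\alpha+r\,dt))$ displaces $L\times\{r=0\}$. A stably non-displaceable fiber is non-displaceable, and its existence implies that $V$ is orderable \cite[Theorem 2.3.A]{EP}.

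The symplectization of $V\times T^*\Sp^1$ is $SV\times T^*\Sp^1$. So to prove stable non-displaceability it suffices to show that no compactly supported Hamiltonian isotopy of $SV\times T^*\Sp^1$ displaces $\widetilde L\times\Sp^1$.

\subsection{Contact toric manifolds.}\label{class}
By Lerman's classification \cite[Theorem 2.18]{Le}, $V$ is one of the following.
\begin{itemize}
\item \emph{Free actions.} These are $(\T^3,\ker(\cos kt\,d\theta_1+\sin kt\,d\theta_2))$ for $k\geq1$, and, for $d\ge3$, the principal $\T^d$-bundles over $\Sp^{d-1}$, each with a unique contact toric structure. The bundle is trivial if $d>3$.
\item \emph{Non-free actions, $d=2$.} These are the manifolds $M_{t_1,t_2}$ obtained from $[t_1,t_2]\times\T^2$, with the form $\cos t\,d\theta_1+\sin t\,d\theta_2$, by collapsing the Legendrian circles in the boundary. They are of Reeb type if $t_2-t_1<\pi$, the tight $\Sp^1\times\Sp^2$ if $t_2-t_1=\pi$, and overtwisted if $t_2-t_1>\pi$.
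\item \emph{Non-free actions, $d>2$.} These are determined by their moment cone $C$. The cone is \textbf{good}: the normals of the facets containing a non-zero face are part of a basis of $\Z^d$. The manifold is of Reeb type exactly when $C$ is strictly convex.
\end{itemize}
If $\{v_i\}_{i\in I}$ is a non-empty part of a basis, let $V_I$ be the contact toric manifold with cone $\{\ell_i\geq0,\ i\in I\}$. It is $\T^{d-|I|}\times\Sp^{d+|I|-1}$, and we call it a \textbf{model}. Every good cone that is not strictly convex is the cone of a model with $|I|<d$.

In all these non-free cases with a convex cone, the symplectization is obtained from $\T^d\times(C\setminus0)\subset T^*\T^d$ by collapsing the circle of $v_i$ over the $i$-th facet. Two such manifolds are therefore canonically identified near any set of rays on which their cones locally coincide. We say that they \textbf{agree} there. We write $L_u$ for the orbit over the ray through $u$.

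\subsection{Orderability.}
On the universal cover of $\Cont_0(V)$, write $\phi\preceq\psi$ if $\psi\phi^{-1}$ is generated by a non-negative Hamiltonian. This relation is bi-invariant, and $V$ is \textbf{orderable} if it is a partial order \cite{EP}.

Fix an invariant contact form $\alpha$ with Reeb flow $R_s$. If $\psi^*\alpha=e^g\alpha$, we call $e^g$ the conformal factor of $\psi$. Conjugating the flow $\phi_f^T$ of a function $f$ by $\psi$ gives the flow of $\psi_*f=(e^gf)\circ\psi^{-1}$.

Suppose that $V$ is orderable. Following \cite{EP,AA}, set
$$c(\phi)=\inf\{s\mid\phi\preceq R_s\},\qquad \zeta(f)=\limsup_{T\to\infty}\frac{c(\phi_f^T)}{T}.$$
Every $\phi$ lies between $R_{-a}$ and $R_a$ for some $a$. The function $c$ is monotone and subadditive, and $c(R_s)=s$. Hence $\zeta$ is monotone and positively homogeneous, and is the identity on constants. It is subadditive on invariant functions, because their flows commute. Call an orbit \textbf{negligible} if it lies in $\{f>0\}$ for some invariant $f\geq0$ with $\zeta(f)=0$.

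\begin{lemma}\label{test}
Let $V$ be orderable. Then some orbit is not negligible. An orbit $L$ is negligible in each of the following cases, where $U$ is some neighborhood of $L$ and all maps belong to $\Cont_0(V)$.
\begin{enumerate}[(a)]
\item There are maps whose conformal factors are arbitrarily small on $U$.
\item For every $m$ there are maps $\psi_1,\dots,\psi_m$ such that the sets $\psi_j(U)$ are disjoint and the conformal factors on $U$ are bounded independently of $m$.
\item Some map sends $L$ into the union of the negligible orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
If all orbits were negligible, compactness would give $1\leq\sum f_j$ with $f_j$ invariant and $\zeta(f_j)=0$. This contradicts $\zeta(1)=1$.

Let $f$ be invariant, and let the functions $\psi_{j*}f$, $j=1,\dots,m$, have disjoint supports. We use a displacement trick in the spirit of \cite{BIP}. The time-$T$ flow of $\sum\psi_{j*}f$ is
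$$\prod_j\psi_j\phi_f^T\psi_j^{-1}=\chi_0\phi^T_f\chi_1\cdots\phi_f^T\chi_m,$$
where the $\chi_j$ do not depend on $T$. Since $\phi_f^T$ commutes with the Reeb flow, this element is $\succeq R_{-a}\phi_f^{mT}$ with $a$ independent of $T$. Therefore
$$m\,\zeta(f)\leq\zeta\Big(\sum\psi_{j*}f\Big)\leq\max\sum\psi_{j*}f .$$
This proves (a) and (b). In case (c), take $f\ge0$ supported close to $L$. Then $\psi_*f$ is bounded above by a finite sum of invariant functions on which $\zeta$ vanishes, and the first inequality with $m=1$ gives $\zeta(f)=0$.
\end{proof}

\section{Methods for displacing}\label{methods}

\subsection{Probes in the models.}
For linearly independent $a,b\in\R^d$, the \textbf{arc} $[a,b]$ is the set of rays in the cone that they span. The preimage of an arc $W$ in a model is denoted by $V_I(W)$.

Fix a model $V_I$, an index $i\in I$, and $\lambda\in\Z^d$ with $\ell_i(\lambda)=1$ and $\ell_j(\lambda)=0$ for $j\in I\setminus\{i\}$. Then $SV_I$ is an open subset of a product $\C\times Y$, where the coordinate $w$ on $\C$ satisfies
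$$\pi|w|^2=\ell_i,\qquad \arg w=2\pi\langle\lambda,\theta\rangle .$$
Let $\lambda^\perp$ be the space of linear functions on $\R^d$ that vanish at $\lambda$. Composed with $\Phi$, they form the moment map of the toric manifold $Y$.

Let $u$ be a point of the cone of $V_I$, linearly independent of $\lambda$. The \textbf{probe} through $u$ with \textbf{direction} $\lambda$ is the arc $W=[u-\ell_i(u)\lambda,\lambda]$. Choose an angle $\vartheta$. The \textbf{trace} of the probe is the closure $S\subset V_I(W)$ of the projection to $V_I$ of
$$\{(w+se^{\im\vartheta},y)\mid (w,y)\in\Phi^{-1}(u),\ s\geq0\}.$$
It contains $L_u$. It meets $L_\lambda$ only in the set $\{\arg w=\vartheta\}$. Rescaling by the Liouville flow shows the following, for any neighborhood $\mathcal O$ of $S$.
\begin{itemize}
\item[(P1)] A compact subset of $\C\times Y$, translated by $se^{\im\vartheta}$, projects into $\mathcal O$ for all large $s$. Its projection approaches $S\cap L_\lambda$ as $s\to\infty$.
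\item[(P2)] A small enough neighborhood of $\Phi^{-1}(u)$, translated by $se^{\im\vartheta}$, projects into $\mathcal O$ for all $s\geq0$.
\end{itemize}
Let $h(w)$ be the linear Hamiltonian on $\C$ generating translation by $e^{\im\vartheta}$.

\begin{lemma}\label{push}
Suppose that $V_I$ and $V$ agree at $u$, and that a neighborhood of $S$ has a contact embedding into $V$ which is the identity near $L_u$. Then $L_u$ is displaceable in $V$ and satisfies condition (a) of Lemma \ref{test}.
\end{lemma}

\begin{proof}
Choose $q_0\in\lambda^\perp$ with $q_0(u)=1$. The Hamiltonian $\sqrt{q_0}\,h(w)$ on $\{q_0>0\}$ is homogeneous, so it defines a contact flow. At time $s$ it translates $w$ by $s\sqrt{q_0}e^{\im\vartheta}$ and moves $y$ within its torus orbit.

By (P2), a small neighborhood $U$ of $L_u$ stays in a compact part of the domain of the embedding for all $s\geq0$. For large $s$ it is disjoint from $L_u$, by (P1). Its lift to the symplectization goes to infinity, so the conformal factor on $U$ tends to $0$. Transport the flow to $V$ and cut off its Hamiltonian on each finite time interval.
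\end{proof}

\begin{lemma}\label{deflect}
Let $[u,b]$ be an arc in the cone of $V_I$, with $u,b,\lambda$ linearly independent, and let $\mathcal O$ be a neighborhood of $S$. Then a neighborhood of $V_I([u,b])$ has a contact embedding $\Theta$ into $\mathcal O$ which is the identity near $L_u$ and whose lift preserves all functions in $\lambda^\perp$.
\end{lemma}

\begin{proof}
Choose $q_0,q_1\in\lambda^\perp$ with $q_0(u)=q_0(b)=q_1(b)=1$ and $q_1(u)=0$. Let $\beta\colon\R\to[0,1]$ vanish near $(-\infty,0]$ and equal $1$ on $[\delta,\infty)$. Let $\Theta$ be the time-$R$ flow of the homogeneous Hamiltonian $\beta(q_1/q_0)\sqrt{q_0}\,h(w)$.

Work on the level $q_0=1$. If $\delta$ is small, (P2) shows that the part of $V_I([u,b])$ with $q_1\le\delta$ is sent into $\mathcal O$ for every $R\ge0$. By (P1), the remaining part is sent into $\mathcal O$ once $R$ is large.
\end{proof}

\subsection{Trees of probes.}
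Let $V$ be of Reeb type. A probe in a model may leave the cone $C$ of $V$. We reroute the part that leaves through another probe, and repeat.

A \textbf{piece} consists of a model $V_I$, an arc $W$ in its cone, a compact set $S\subset V_I(W)$, and a closed subarc $W^\re\subset W$ along which $V_I$ agrees with $V$. We call $W^\re$ the \textbf{real arc} and $S^\re=S\cap V_I(W^\re)\subset V$ the \textbf{real part}. The closure of a component of $W\setminus W^\re$ is a \textbf{virtual arc} $[u',b]$. Its endpoint $u'\in W^\re$ is a \textbf{junction}.

A \textbf{tree} is a finite rooted tree of pieces, in which every piece has exactly one child for each of its virtual arcs $[u',b]$. We require the following of this child.
\begin{itemize}
\item Its set $S'$ is the trace of a probe through $u'$, with a direction $\lambda'$ such that $u',b,\lambda'$ are linearly independent.
\item The ray $u'$ is interior to $C$ and to the real arc of the child.
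\item The models of parent and child agree along $[u',b]$.
\end{itemize}
The tree is \textbf{embedded} if the real arcs of distinct pieces meet only in two ways: a parent and a child meet at their junction, or two traces with the same direction $\lambda$ meet at the endpoint $\lambda$.

We always give different angles $\vartheta$ to different traces. In an embedded tree the real parts are then pairwise disjoint, except that parent and child meet inside the fiber over their junction.

\begin{lemma}\label{tree}
Let $S$ be the root of an embedded tree. Then a neighborhood of $S$ has a contact embedding $\Psi$ into $V$ which is the identity near $S^\re$.
\end{lemma}

\begin{proof}
We argue by induction from the leaves. We prove in addition that $\Psi$ can send $S\setminus S^\re$ into any given neighborhood of the union of the real parts of the descendants of $S$.

Let $S'$ be the child at $[u',b]$, and let $Z'$ be the union of the real parts of $S'$ and its descendants. The real parts of those descendants miss $S^\re$. By induction there is therefore an embedding $\Psi'$ of a neighborhood of $S'$, with image as close to $Z'$ as we like, such that
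$$\Psi'(S')\cap S^\re\subset L_{u'}$$
and $\Psi'$ is the identity on an open neighborhood $\mathcal B$ of $L_{u'}$. By compactness, $S'$ has a neighborhood $\mathcal O$ such that $\Psi'(\mathcal O\setminus\mathcal B)$ misses $S^\re$. Take $\Theta$ from Lemma \ref{deflect}.

Define $\Psi$ to be the identity near $S^\re$, and $\Psi'\Theta$ near the part of $S$ over $[u',b]$. Both are the identity near $L_{u'}$, so $\Psi$ is a local contactomorphism near $S$. It remains to see that $\Psi$ is injective on $S$.

If there are two children, their sets $Z'$ are disjoint, so we may assume that the two virtual parts have disjoint images. Suppose that $x\in S$ lies over $[u',b]\setminus\{u'\}$ and $\Psi(x)\in S^\re$. Then $\Theta(x)\in\mathcal B$, so $\Psi(x)=\Theta(x)$. The function $q_1$ from the proof of Lemma \ref{deflect} is positive at $x$ and is preserved by $\Theta$. But $q_1\leq0$ on $W^\re$, a contradiction.
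\end{proof}

\subsection{Convex tori in overtwisted manifolds.}
We use Eliashberg's theorem \cite{El} in its relative form; see also \cite[Theorems 1.1 and 1.2]{BEM}. Let $A$ be a closed subset of a compact oriented $3$-manifold, containing the boundary.
\begin{itemize}
\item[(E1)] A cooriented plane field which is a positive contact structure near $A$ is homotopic rel $A$ to a contact structure that is overtwisted in the complement of $A$.
\item[(E2)] Suppose that the complement of $A$ is connected. Two positive contact structures which coincide near $A$, are homotopic rel $A$, and are overtwisted in the complement of $A$, are isotopic rel $A$.
\end{itemize}

\begin{lemma}\label{engulf}
Let $\dim V=3$, and let $H\subset(V,\xi)$ be a closed solid torus with overtwisted complement. Then every orbit in the interior of $H$ is displaceable and satisfies condition (b) of Lemma \ref{test}.
\end{lemma}

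\begin{proof}
Divide $\T^2$ by two concentric contractible circles into an annulus $R_-$ and its complement $R_+$. Let $\eta=\ker(g\,ds+\beta)$ be an $\R$-invariant contact structure on $\T^2\times\R$ with this dividing set \cite{Gi}. In the standard construction $g=\pm1$ outside a collar of the dividing set, and $g\,d\beta\geq0$ with respect to the area form $\Omega=g\,d\beta+\beta\wedge dg$. The Euler number of $\eta$ on $\T^2$ is $\chi(R_+)-\chi(R_-)=0$. By Giroux's criterion, $\eta$ is overtwisted in every neighborhood of $\T^2\times\{s\}$.

\emph{We first put $H$ inside a copy of $(\T^2\times[0,1],\eta)$.} The core of $H$ lies on a null-homologous torus. So $H$ lies in the interior of a smooth thickening $U\cong\T^2\times[0,1]$ of such a torus. The plane fields $\xi$ and $\eta$ on $U$ both have Euler number zero, and hence are homotopic.

Cutting off the homotopy gives a plane field on $U$ that equals $\xi$ near $H$ and $\eta$ near $\partial U$. It is homotopic to $\xi$ rel $H$, and to $\eta$ rel $\partial U$. By (E1) we deform it, rel $H\cup\partial U$, to a contact structure $\eta'$ that is overtwisted in $U\setminus H$. By (E2), $(U,\eta')\cong(U,\eta)$.

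By homotopy extension and (E1), $\eta'$ extends to a contact structure $\xi'$ on $V$ that is homotopic to $\xi$ rel $H$. By (E2), a diffeomorphism fixing $H$ carries $\xi'$ to $\xi$. It takes $U$ to the required copy.

\emph{We now move $H$ inside this copy.} Define a vector field $Z$ on $\T^2$ by $\iota_Z\Omega=g\beta$, and write $d\beta=k\,\Omega$. Then $\beta(Z)=0$ and $Z(g)=-g+g^2k$. Hence $X=s\partial_s+Z$ satisfies
$$\mathcal L_X(g\,ds+\beta)=gk\,(g\,ds+\beta),\qquad gk\geq0 .$$
So the flow of $-X$ at time $\log m$ has conformal factor at most $1$, and maps $\T^2\times(0,1)$ onto $\T^2\times(0,\frac1m)$. Follow it by the translations by $j/m$, for $0\le j<m$. These isotopies keep $H$ inside $\T^2\times(0,1)$, so they extend to $V$. They produce $m$ disjoint copies of $H$, with conformal factors bounded independently of $m$. If $\psi_0,\psi_1$ are two of the resulting maps, then $\psi_0^{-1}\psi_1$ displaces $H$.
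\end{proof}

\section{Displaceability of fibers in non-orderable manifolds}\label{flexible}

By Section \ref{class}, a manifold violating condition (iii) of Theorem \ref{main} is a model with $|I|<d$, or is of Reeb type with $P$ Delzant, or is an overtwisted $M_{t_1,t_2}$.

The first case is known \cite{MP,EKP,HS}. It also follows at once from Lemmas \ref{push} and \ref{test}. Indeed, there is then more than one admissible direction $\lambda$, so every orbit of $V=V_I$ lies on a probe in $V$ itself.

\subsection{Reeb type with $P$ Delzant.}

\begin{proposition}\label{delzant}
If $P$ is Delzant, then every fiber of $V$ is displaceable and $V$ is not orderable.
\end{proposition}

The vertices of $P$ are lattice points in the interior of $C$. Put $P_i=P\cap\{\ell_i=1\}$ and $F_i=C\cap\{\ell_i=0\}$, and let $Q_i$ be the convex hull of the vertices of $P_i$. Writing $\ri$ for relative interior, we have
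$$\ri P_i=Q_i+\ri F_i .$$
For $x\in C\setminus0$, let $I(x)$ be the set of indices $i$ for which $\ell_i(x)$ is minimal. Then $I(x)=\{i\}$ on $\ri P_i$ and on $\ri F_i$, while $|I(x)|=d$ exactly on the rays through the vertices of $P$.

A \textbf{decomposition} of $b\in\ri P_i$ is an expression
$$b=f+t_0m_0+\dots+t_km_k$$
in which $t_a>0$, $f\in\ri F_i$, the $m_a$ are vertices of $P_i$, and $f,m_0,\dots,m_k$ are linearly independent.

A decomposition determines a tree in the model $V_{\{i\}}$, which we call a \textbf{tail}. Put $b_{-1}=f$ and $b_a=f+t_0m_0+\dots+t_am_a$. The $a$-th piece is the trace of the probe through $b_a$ with direction $m_a$, and its real arc is $[b_{a-1},m_a]$. The $0$-th piece is entirely real. For $a\geq1$, the $a$-th piece has one junction, $b_{a-1}$, and its child is the $(a-1)$-st piece. The root is the $k$-th piece.

By linear independence the tail is embedded. Its real arcs lie in $\spn(b,m_0,\dots,m_k)$. On them $I(x)=\{i\}$, except at the endpoints $m_a$.

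\begin{lemma}\label{decomp}
\begin{enumerate}[(a)]
\item Every point of $\ri P_i$ has a decomposition.
\item Let $u\in P_i\setminus\ri P_i$, and let $e\notin\ri F_i$ be a vector such that $u+te\in\ri P_i$ for small $t>0$. Then some point $b=u+te\in\ri P_i$ with $t>0$ has a decomposition for which $u,e,m_0,\dots,m_k$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (b); for (a) omit the projection. Some $j\ne i$ has $\ell_j(u)=1$, and then $\ell_j(e)>0$. So neither $e$ nor $-e$ lies in $\ri F_i$.

Project the hyperplane $\{\ell_i=1\}$ along $e$, and denote images by a bar. Then $\bar u-\bar f\in\bar Q_i$ for some $f\in\ri F_i$, and $\bar f\neq0$. Replace $f$ by its largest multiple with this property. Then $\bar u-\bar f$ lies in the relative interior of a face of $\bar Q_i$ whose affine hull misses $\bar u$. By Carath\'eodory's theorem, it is a convex combination $\sum t_a\bar m_a$, with $t_a>0$, of affinely independent vertices of that face.

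The point $b=f+\sum t_am_a$ lies in $\ri P_i$ and has the form $u+te$. We have $t>0$ because $\ell_j(b)>1$. The points $\bar u,\bar m_0,\dots,\bar m_k$ are affinely independent, which gives the required linear independence.
\end{proof}

We apply the lemma as follows. Let $u\in P_i\setminus\ri P_i$, and suppose that a piece contains an arc $[u,e]$ with $u+te\in\ri P_i$ for small $t>0$. If $e\in\ri F_i$, we declare the whole arc real. Otherwise we declare $[u,b]$ real and attach the tail of $b$ at the junction $b$. We call this \textbf{closing the arc with index $i$}. In both cases $I(x)=\{i\}$ on the real portion, apart from $u$. The real arcs of the tail meet $\spn(u,e)$ only at the junction.

\begin{proof}[Proof of Proposition \ref{delzant}]
We go through all rays of $C$. The interior ones are represented by points $u\in\partial P$.

{\bf Case 1: $u\in\partial C$.} Let $I=I(u)$ and $i\in I$. Since $C$ is good, there is $\lambda\in\Z^d$ with $\ell_i(\lambda)=1$ and $\ell_j(\lambda)=0$ for $j\in I\setminus\{i\}$. Add to $\lambda$ a large lattice vector from the relative interior of the face containing $u$, so that $\ell_j(\lambda)>0$ for $j\notin I$. Then $V_I$ agrees with $V$ along the probe $[u,\lambda]$, and Lemma \ref{push} applies.

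{\bf Case 2: $u\in\ri P_i$.} By Lemma \ref{decomp}(a), $u$ has a tail. So Lemmas \ref{tree} and \ref{push} apply.

{\bf Case 3: $u\in\partial P$ and $I(u)=\{1,\dots,r\}$ with $2\leq r<d$.} Choose $\lambda_a\in\Z^d$ with $\ell_j(\lambda_a)=\delta_{ja}$ for $j,a\leq r$. For small $\varepsilon>0$, the point
$$u_a=u+\varepsilon(\lambda_1+\dots+\lambda_{a-1})\in\partial P$$
has $I(u_a)=\{a,\dots,r\}$. For $1\le a\leq r-1$, let $S_a$ be the trace of the probe through $u_a$ with direction $\lambda_a$ in the model $V_{\{a,\dots,r\}}$. We treat its two halves as follows.
\begin{itemize}
\item Close the arc $[u_a,u_a-\lambda_a]$ with index $a$. This is possible because $\ell_a(u_a-\lambda_a)=0$ and $\ell_j(u_a-\lambda_a)=1$ for $a<j\leq r$. Along this arc the model agrees with $V_{\{a\}}$.
\item If $a\leq r-2$, declare $[u_a,u_{a+1}]$ real and attach $S_{a+1}$ at $u_{a+1}$. The vectors $u_{a+1},\lambda_a,\lambda_{a+1}$ are independent, as one sees by applying $\ell_r,\ell_a,\ell_{a+1}$. The two models agree along $[u_{a+1},\lambda_a]$, because $\ell_a>0$ there.
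\item If $a=r-1$, close the arc $[u_{r-1},\lambda_{r-1}]$ with index $r$. Along it the model agrees with $V_{\{r\}}$.
\end{itemize}
This is a tree with root $S_1$, and each index is used for at most one tail. We check that it is embedded.

On the real arc of $S_a$, the set $I(x)$ is $\{a\}$, $\{a,\dots,r\}$ or $\{a+1,\dots,r\}$. In particular this arc contains no vertex of $P$. It follows that a tail meets no $S_a$ other than the one it is attached to, and it meets that one only at the junction. Different tails meet only at vertices of $P$, and these are directions of the traces involved. The real arcs of $S_a$ and $S_{a'}$ with $a'\geq a+2$ have different sets $I(x)$. Finally, those of $S_a$ and $S_{a+1}$ span different planes, so they meet only at $u_{a+1}$. Thus Lemmas \ref{tree} and \ref{push} apply again.

{\bf Case 4: $u$ is a vertex of $P$.} The function $\rho=\sum_j\ell_j$ is unbounded above on $P$, so it increases along some edge at $u$. Let $\lambda$ be the primitive direction of this edge. Number the facets so that $I(u)=\{1,\dots,d\}$, $\ell_1(\lambda)=1$ and $\ell_2(\lambda)=\dots=\ell_d(\lambda)=0$. The vertices of $P$ are lattice points, so $u+\lambda\in P$. Hence, for small $\varepsilon>0$, the arc $[u,u+(1+\varepsilon)\lambda]$ is interior to $C$, and contains no vertex other than $u$ and possibly $u+\lambda$.

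Take as root the whole set $V_{\{1\}}(W)$, where $W=[u-\lambda,u+(1+\varepsilon)\lambda]$. Declare $[u,u+(1+\varepsilon)\lambda]$ real, and close $[u,u-\lambda]$ with index $1$. The tree is embedded, so Lemma \ref{tree} embeds a neighborhood of $V_{\{1\}}(W)$ into $V$.

On the level $\ell_2=1$, this set is the product of a torus with the disc $\{\pi|w|^2\leq2+\varepsilon\}$, and $L_u$ corresponds to the circle $\{\pi|w|^2=1\}$. The annulus $\{1<\pi|w|^2<2+\varepsilon\}$ has area greater than $1$. So some Hamiltonian $g$, compactly supported in the open disc, moves the circle into the annulus. The homogeneous Hamiltonian $\ell_2\,g(w/\sqrt{\ell_2})$ now gives a contact isotopy of $V$ that moves $L_u$ into the union of the fibers $L_{u+t\lambda}$ with $0<t<1+\varepsilon$. In particular $L_u$ is displaceable.

\smallskip
Thus all fibers are displaceable. Suppose that $V$ is orderable. By Lemma \ref{test}(a), the orbits in Cases 1--3 are negligible. Since $\rho(u+\lambda)>\rho(u)$, Lemma \ref{test}(c) and descending induction on $\rho(u)$ show that the orbits in Case 4 are negligible too. This contradicts Lemma \ref{test}.
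\end{proof}

\subsection{Overtwisted manifolds.}
Write $L(t)$ for the orbit of $M_{t_1,t_2}$ at the parameter $t$. The closed solid torus lying over $[t_1,t_1+\pi]$ contains an overtwisted meridian disc. Its interior is tight, since it embeds in the tight $\Sp^1\times\Sp^2$. The same holds at the other end.

\begin{proposition}\label{ot}
If $t_2-t_1>\pi$, then $M_{t_1,t_2}$ is not orderable. The fiber $L(t)$ is non-displaceable if and only if $t-t_1=t_2-t=\pi$.
\end{proposition}

\begin{proof}
Suppose that $t-t_1<\pi$. Reparametrize the torus so that $t_1=0$. Over $[0,\pi)$ the manifold coincides with the model whose normal is $(0,1)$. For large $k$, the probe through $(\cos t,\sin t)$ with direction $(-k,1)$ lies over $[0,\pi)$. So Lemma \ref{push} applies to $L(t)$. The case $t_2-t<\pi$ is symmetric.

If $t_2-t>\pi$, the solid torus over $[t_1,t+\varepsilon]$ has overtwisted complement, and Lemma \ref{engulf} applies to $L(t)$. The case $t-t_1>\pi$ is symmetric.

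These cases cover all orbits except the one with $t-t_1=t_2-t=\pi$. By Lemma \ref{test}, $M_{t_1,t_2}$ is therefore non-orderable whenever $t_2-t_1\neq2\pi$. If $t_2-t_1=2\pi$, we may assume that the manifold is $M_{0,2\pi}$. A full Lutz twist turns it into $M_{0,4\pi}$ without changing the homotopy class of the plane field. Both structures are overtwisted, so they are contactomorphic by (E2); see also \cite{MS}. Hence $M_{0,2\pi}$ is non-orderable as well.

Finally, suppose that a contactomorphism $\phi$ displaces $L=L(\pi)\subset M_{0,2\pi}$. The torus $L$ bounds two closed solid tori $H_1,H_2$. Each contains an overtwisted disc and has tight interior. Since $L$ is connected and misses $\phi(L)$, it misses one of the solid tori $\phi(H_j)$. That solid torus is connected, so it lies in the interior of $H_1$ or of $H_2$. This puts an overtwisted disc in a tight manifold.
\end{proof}

\section{Non-displaceability of fibers in orderable manifolds}\label{rigid}

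\subsection{An equivariant intersection theorem.}
In this subsection $v_1,\dots,v_N\in\Z^d$ are any vectors spanning $\R^d$, and $K$ is the kernel of the map $\T^N\to\T^d$ that they define. Put $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_N|^2)$.

Call $a\in\R^N_{>0}$ \textbf{critical} if there are a field $\F$, a non-archimedean valuation $\val\colon\F^*\to\R$ and elements $x_i\in\F^*$ such that
$$\val(x_i)=a_i\quad\text{for all } i,\qquad \sum_i x_iv_i=0\ \text{ in }\F^d .$$
Over the complex Novikov field, this is the critical point equation for the toric superpotential, and the corresponding non-displaceability results are due to Woodward and Wilson \cite{Wo,WW}. We allow every characteristic, and valuations that are non-trivial on $\Z$. The proof below adapts the method of Givental \cite{Gv}; see also \cite{Te}.

\begin{theorem}\label{inter}
Let $a$ be critical. Let $\phi$ be the time-one map of a $K$-invariant time-dependent Hamiltonian on $\C^N\setminus0$ that is homogeneous of degree two. Then $\phi(\mu^{-1}(a))\cap\mu^{-1}(a)\neq\emptyset$.
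\end{theorem}

The group $K$ acts freely on $N$-tuples $g=(g_1,\dots,g_N)$ of non-zero complex polynomials in a variable $t$. Let $\mathcal X$ be the quotient, and let $\mathcal X_s\subset\mathcal X$ be the subspace where $\sum a_i\deg g_i<s$. Let $\kappa_i\in H^2(\mathcal X;\Z)$ be the Euler class of the line bundle given by the $i$-th character of $K$. Up to sign, it is pulled back from the generator of $H^2$ of the $i$-th factor under the projection $\mathcal X\to(\CP^\infty)^N$.

\begin{lemma}\label{euler}
Let $a$ be critical, and let $\nu\in\Z^N_{\geq0}$ satisfy $\sum a_i\nu_i<s$. Then $\kappa^\nu=\prod\kappa_i^{\nu_i}$ is non-zero in $H^*(\mathcal X_s;\Z)$.
\end{lemma}

\begin{proof}
Let $\mathcal O\subset\F$ be the valuation ring. Multiplication of polynomials makes $\mathcal X$ a commutative monoid. Define the weight of a singular simplex of $\mathcal X$ to be the maximum of $\sum a_i\deg g_i$ on it. Weight is subadditive under pointwise products, and does not increase under face and degeneracy maps. So the chains $\sum c_\sigma\sigma$ with $c_\sigma\in\mathcal O$ and $\val(c_\sigma)\geq\operatorname{weight}(\sigma)$ form a simplicial commutative $\mathcal O$-algebra $\mathcal A$. By Cartan's theorem \cite{Ca}, the homology of a simplicial commutative ring has natural divided powers $\gamma_k\colon H_2\to H_{2k}$.

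Let $D_i$ be the disc given by $g_i=w+(1-|w|^2)t$ for $|w|\leq1$, and $g_j=1$ for $j\neq i$. It has weight $a_i$. Its boundary lies in the torus $\T^N/K=\T^d$ of constant polynomials, where it represents $v_i$. Since $\sum x_iv_i=0$, we have $\sum x_i\partial D_i=\partial B$ for some $\mathcal O$-chain $B$ in this torus. Thus
$$y=\sum x_iD_i-B$$
is a $2$-cycle of $\mathcal A$.

Its image in $H_2((\CP^\infty)^N;\mathcal O)$ is $\pm\sum x_i[\CP^1_i]$. We have $\gamma_j[\CP^1]=[\CP^j]$, because over $\Z$ multiplication $(\CP^1)^j\to\CP^j$ has degree $j!$. By the sum and scalar rules for divided powers, $\kappa^\nu$ takes the value $\pm x^\nu$ on $\gamma_{|\nu|}(y)$.

Reduce a cycle of $\mathcal A$ representing $\gamma_{|\nu|}(y)$ modulo the ideal $\{\val\geq s\}$. Only simplices of weight less than $s$ survive, so we obtain a cycle in $\mathcal X_s$. The value $\pm x^\nu$ stays non-zero, since its valuation is $\sum a_i\nu_i<s$.
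\end{proof}

\begin{proof}[Proof of Theorem \ref{inter}]
Suppose that $\phi$ displaces $\mu^{-1}(a)$. By homogeneity and compactness, $a$ has a conical neighborhood $\mathcal N$ such that
\begin{equation}\label{nofix}
\phi(z)\notin\T^Nz\qquad\text{whenever }\mu(z)\in\mathcal N .
\end{equation}

{\bf Step 1: generating functions.} Write $\phi=\phi_{n_1}\cdots\phi_1$ with $K$-equivariant homogeneous factors that are $C^1$-close to the identity. Each factor has a $K$-invariant generating function $f_k$, of class $C^1$ and homogeneous of degree two, such that
$$\phi_k\big(w-\tfrac{\im}{2}\nabla f_k(w)\big)=w+\tfrac{\im}{2}\nabla f_k(w).$$
Let $n=2n_0+1$ be large, to be fixed in Step 3, and let $\tau\in(-\frac n2,\frac n2)^N$. For $n_1<k\leq n$ put $f_k(w)=\sum_i\tan(\pi\tau_i/n)|w_i|^2$. This generates the rotation of the $i$-th coordinate by the angle $2\pi\tau_i/n$.

On $E=(\C^N)^n$, with indices modulo $n$, consider the discrete action (in the form used in \cite{Al})
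$$F_\tau(p)=\sum_{k=1}^n\Big(f_k(w_k)+\tfrac12\langle p_k,\im p_{k+1}\rangle\Big),\qquad w_k=\tfrac12(p_k+p_{k+1}).$$
Since $n$ is odd, the $w_k$ are linear coordinates on $E$. Put $z_k^\pm=w_k\pm\frac{\im}{2}\nabla f_k(w_k)$. Then $\partial F_\tau/\partial p_k=\im(z_k^--z_{k-1}^+)$. Hence at a critical point $p\neq0$ of $F_\tau$, the point $z=z_1^-$ is non-zero and satisfies
\begin{equation}\label{crit}
\phi(z)\in\T^Nz,\qquad \nabla_\tau F_\tau(p)=\tfrac{n-n_1}{n}\,\mu(z).
\end{equation}

{\bf Step 2: subspaces on which the sign of $F_\tau$ is known.} Write $E=(\C^n)^N$, and let $E'\subset\C^n$ be the subspace $\{w_1=\dots=w_{n_1}=0\}$, of codimension $n_1$. On $(E')^N$ the function $F_\tau$ does not depend on $\phi$. There it coincides with the quadratic form obtained by using the rotation in all $n$ steps.

On the $i$-th copy of $\C^n$, that form is diagonal in the Fourier basis $e_b=(e^{2\pi\im kb/n})_k$, $|b|\leq n_0$. Its eigenvalues are
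$$\cos^2(\pi b/n)\big(\tan(\pi\tau_i/n)-\tan(\pi b/n)\big),$$
and these have the sign of $\tau_i-b$. Put $c=n_0-n_1$, $D=2n_1+2$ and $\mathbf 1=(1,\dots,1)$.

First, $F_{-D\mathbf 1}$ is negative definite on
$$E_-=\big(E'\cap\spn(e_b\mid b>-D)\big)^N .$$
Each factor has the same codimension $\nu_0$ in $\C^n$, and $\nu_0\leq(n_0-D+1)+n_1<c$.

Second, counting dimensions gives linearly independent vectors $y_j\in E'\cap\spn(e_b\mid b\leq j-c)$ for $0\leq j\leq n_0+c$. For polynomials $g_i=\sum_j g_{ij}t^j$, put
$$\sigma_\tau(g)=\Big(\sum_j\max(\tau_i+c-j,0)\,g_{ij}\,y_j\Big)_{i=1,\dots,N}\in E .$$
This map is $K$-equivariant and continuous in $\tau$, and $F_\tau(\sigma_\tau(g))\geq0$. Let $s_0=c\sum a_i$, and let $\widetilde{\mathcal X}$ be the set of tuples lying over $\mathcal X_{s_0}$. If $\tau\in a^\perp$ and $g\in\widetilde{\mathcal X}$, then $\deg g_i<\tau_i+c$ for some $i$. Hence $\sigma_\tau(g)\neq0$.

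{\bf Step 3: deformation.} Let $B\subset a^\perp$ be a large closed ball centered at $0$. Let $\chi\colon B\to[0,D]$ be a bump function supported in the interior, with $\chi(0)=D$. Taking $B$ large, we make $d\chi$ so small that all the hypersurfaces
$$\tau_s(\eta)=\eta-s\chi(\eta)\mathbf 1,\qquad \eta\in B,\quad s\in[0,1],$$
have their positive normals in $\mathcal N$. Now fix $n$ so large that these hypersurfaces lie in $(-\frac n2,\frac n2)^N$ and $n_0>D$.

Let $\Sigma$ be the unit sphere of $E$, and put $G_s(\eta,p)=F_{\tau_s(\eta)}(p)$ on $B\times\Sigma$. Then $0$ is a regular value of every $G_s$. Indeed, at a critical point with value $0$, Euler's identity shows that $p$ is a critical point of $F_{\tau_s(\eta)}$ on all of $E$. By \eqref{crit}, $\mu(z)$ is then normal to the hypersurface, which contradicts \eqref{nofix}.

So there is a smooth $K$-invariant vector field $Y_s$ with $dG_s(Y_s)\geq1$ near $\{G_s=0\}$. We also have $|\partial_sG_s|\leq A\chi(\eta)$ for some constant $A$. The time-one map $\Xi$ of the vector field $A\chi(\eta)Y_s$ is $K$-equivariant, is the identity over $\partial B$, and sends $\{G_0\geq0\}$ into $\{G_1\geq0\}$.

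{\bf Step 4: an Euler class.} For $(\eta,g)\in B\times\widetilde{\mathcal X}$, write
$$(\eta',p')=\Xi\big(\eta,\ \sigma_\eta(g)/|\sigma_\eta(g)|\big).$$
If $\eta'=0$, then $F_{-D\mathbf 1}(p')\geq0$, so $p'\notin E_-$. Thus $(\eta',p'\bmod E_-)$ is a nowhere vanishing section of the bundle over $B\times\mathcal X_{s_0}$ associated with $a^\perp\oplus E/E_-$. Over $\partial B$ its first component is $\eta$.

The corresponding relative Euler class therefore vanishes. This class is the product of the generator of $H^{N-1}(B,\partial B)$ with $\pm(\kappa_1\cdots\kappa_N)^{\nu_0}$. Hence $(\kappa_1\cdots\kappa_N)^{\nu_0}=0$ on $\mathcal X_{s_0}$. Since $\nu_0\sum a_i<s_0$, this contradicts Lemma \ref{euler}.
\end{proof}

\subsection{Reeb type with $P$ not Delzant.}
We return to the normals $v_i$ of the cone of $V$.

\begin{proposition}\label{stable}
If $V$ is of Reeb type and $(\ell_1(u),\dots,\ell_N(u))$ is critical, then $L_u$ is stably non-displaceable.
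\end{proposition}

\begin{proof}
The symplectization $SV$ is the reduction of $\C^N\setminus0$ by $K$ at level zero \cite{Le}. Add two vectors $v_{N+1}=-v_{N+2}=e_{d+1}\in\Z^{d+1}$, which replaces $K$ by $K\times\Sp^1$. Take $x_{N+1}=x_{N+2}$ of large valuation $R$. Then $a=(\ell_1(u),\dots,\ell_N(u),R,R)$ is critical.

The reduction at the level containing $\mu^{-1}(a)$ is $SV\times\CP^1$, away from $z_1=\dots=z_N=0$. It contains $SV\times\{|r|<R\}\subset SV\times T^*\Sp^1$, and $\mu^{-1}(a)$ is the preimage of $\widetilde L_u\times\Sp^1$.

Suppose that a compactly supported Hamiltonian displaces $\widetilde L_u\times\Sp^1$. For large $R$ it lifts to a compactly supported invariant Hamiltonian $H$ on $\C^{N+2}$. Let $\rho=\pi(|z_{N+1}|^2+|z_{N+2}|^2)/2R$. The function $\rho\,H(z/\sqrt\rho)$, extended by zero, is smooth on $\C^{N+2}\setminus0$, invariant, and homogeneous of degree two. It equals $H$ on the level set, so it induces the same isotopy of the quotient. This contradicts Theorem \ref{inter}.
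\end{proof}

It remains to find a critical point. The argument is a form of Teissier's principle of specialization of integral dependence, applied over $\Z$. We write $\overline J$ for the integral closure of an ideal $J$, and use two facts.
\begin{itemize}
\item In a Noetherian local domain, membership in $\overline J$ can be tested on the discrete valuation rings that dominate the ring and have the same fraction field \cite[Section 6.8]{HuS}.
\item In a universally catenary Noetherian domain, if $J$ has height $d$ and is generated by $d$ elements, then all associated primes of $\overline J$ have height $d$. This is Ratliff's theorem \cite{Ra}.
\end{itemize}

\begin{proposition}\label{exists}
If $P$ is not Delzant, then $(\ell_1(u),\dots,\ell_N(u))$ is critical for some $u$ in the interior of $C$.
\end{proposition}

\begin{proof}
{\bf Step 1: a degenerate face.} Choose a rational $u_0\in\partial P$ for which $\{v_i\}_{i\in I}$, where $I=I(u_0)$, is not part of a basis, and take $|I|$ minimal. If some $v_j$, $j\in I$, is outside the rational span of the others, a small perturbation of $u_0$ has index set $I\setminus\{j\}$. By minimality, the remaining vectors are then part of a basis.

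If the $v_i$, $i\in I$, are dependent over $\Q$, it follows that there is no such $j$. So a generic rational relation involves all of them. If they are independent over $\Q$, every proper subset is part of a basis, while the whole set is dependent modulo some prime. In both cases we obtain a field $k$ and a relation
$$\sum_{i\in I}\xi_iv_i=0,\qquad \xi_i\in k^* .$$

{\bf Step 2: the ideal.} Consider the domain
$$A=\Z[c_1^{\pm1},\dots,c_N^{\pm1}][z^{v_1},\dots,z^{v_N}],$$
where the $z^v$ are Laurent monomials in $d$ variables. The ideal $\mathfrak m=(z^{v_1},\dots,z^{v_N})$ is prime of height $d$. Let $J\subset\mathfrak m$ be generated by the $d$ coordinates of $\sum c_iz^{v_i}v_i$.

Choose $n>0$ with $nu_0\in\Z^d$. Map $A$ to $k[[t]]$ by sending $z^v$ to $t^{\langle nu_0,v\rangle}$, and $c_i$ to $\xi_i$ for $i\in I$ and to $1$ otherwise. Let $\mathfrak q\supset\mathfrak m$ be the preimage of $(t)$. The image of $\mathfrak m$ generates $(t^n)$, whereas the image of $J$ lies in $(t^{n+1})$. Hence
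\begin{equation}\label{special}
\mathfrak m\not\subset\overline{JA_{\mathfrak q}} .
\end{equation}

{\bf Step 3: we have $\mathfrak m\subset\overline{JA_{\mathfrak m}}$.} This is the non-degeneracy of generic coefficients. If it failed, some discrete valuation dominating $A_{\mathfrak m}$ would be larger on $J$ than on $\mathfrak m$. Let $I'$ be the set of indices for which the valuation of $z^{v_i}$ is minimal. Taking leading coefficients gives
$$\sum_{i\in I'}c_iy_iv_i=0$$
in the residue field, which contains $\Q(c_1,\dots,c_N)$. Here the non-zero elements $y_i$ satisfy the same multiplicative relations as the monomials $z^{v_i}$.

Let $r$ be the rank of $\{v_i\}_{i\in I'}$. The vector $(c_iy_i)_{i\in I'}$ lies in a rational linear space of dimension $|I'|-r$. The vector $(y_i)_{i\in I'}$ lies in a diagonalizable group of dimension $r$. This group contains the scalars, because the $v_i$, $i\in I'$, lie on an affine hyperplane missing the origin. Scalars also preserve the linear space. So $(c_i)_{i\in I'}$ lies in a variety over $\Q$ of dimension at most $|I'|-1$. This is impossible, since the $c_i$ are algebraically independent.

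{\bf Step 4: the valuation.} Suppose that $\mathfrak m$ were the only minimal prime of $JA_{\mathfrak q}$. By Ratliff's theorem, $\overline{JA_{\mathfrak q}}$ would be $\mathfrak m$-primary, and Step 3 would contradict \eqref{special}. So $J$ has another minimal prime $\mathfrak p\subset\mathfrak q$. It does not contain $\mathfrak m$.

Let $\F$ be the fraction field of $A/\mathfrak p$, with a discrete valuation dominating $(A/\mathfrak p)_{\mathfrak q}$. Let $x_i\in\F$ be the image of $c_iz^{v_i}$. Then $\sum x_iv_i=0$, the $x_i$ are not all zero, $\val(c_i)=0$, and $\val(x_i)>0$ whenever $x_i\neq0$.

As for any point of an affine toric variety, the $v_i$ with $x_i\neq0$ are the generators of a face of the cone spanned by $v_1,\dots,v_N$. Since $C$ is good, the generators of a proper face are part of a basis of $\Z^d$, and so are independent over $\F$. Hence all the $x_i$ are non-zero. The additive function $v\mapsto\val(z^v)$ now has the form $\langle u,v\rangle$, and $\val(x_i)=\ell_i(u)>0$ for all $i$.
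\end{proof}

\begin{example}\label{padic}
Let $d=5$, and let $v_1,\dots,v_6$ generate $\Z^5$ with the single relation $v_1+v_2+v_3+v_4=v_5+2v_6$. Every solution of $\sum x_iv_i=0$ is a multiple of $(1,1,1,1,-1,-2)$. If $2$ has valuation zero, then all the $\ell_i(u)$ would be equal and positive, which the relation forbids. In characteristic $2$ we get $x_6=0$. Over the $2$-adic numbers, however, $x=(4,4,4,4,-4,-8)$ works. So the fiber with $(\ell_i(u))=(2,2,2,2,2,3)$ is stably non-displaceable.
\end{example}

\subsection{Free torus actions.}

\begin{proposition}\label{freeprop}
If the action on $V$ is free, then every fiber is stably non-displaceable.
\end{proposition}

\begin{proof}
For $\T^d\times\Sp^{d-1}$ this is \cite[Example 2.4.A]{EP}; see \cite{MP}. Up to reparametrization, a non-trivial $\T^3$-bundle over $\Sp^2$ has Chern class $(0,0,k)$. It is then the quotient of the bundle with $k=1$ by a cyclic subgroup of $\T^3$; compare \cite{Ma}. A displacing isotopy would lift to this cover.

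So it suffices to treat two cases. In both, $SV=(W\setminus0)\times\T^2$ with the Liouville form $\lambda_0+x_1d\theta_1+x_2d\theta_2$, where $x_1+\im x_2=f$ is a holomorphic function on $W$.
\begin{itemize}
\item For the structures on $\T^3$, we have $W=\C$, $f=z^k$ and $\lambda_0=0$.
\item For the bundle with $k=1$, we have $W=\C^2$, $f=z_1z_2$, and $\lambda_0$ is the standard Liouville form. The third circle acts with weights $(1,-1)$, and the moment map is $(x_1,x_2,\pi|z_1|^2-\pi|z_2|^2)$.
\end{itemize}
Suppose that a compactly supported Hamiltonian $H$ on $SV\times T^*\Sp^1$ displaces $\widetilde L\times\Sp^1$. Then it displaces $\mathcal U\times\Sp^1$ for some compact invariant neighborhood $\mathcal U$ of $\widetilde L$.

Choose $b\in\C$ and $0<r<|b|$ so that $\mathcal U$ contains $\Lambda\times\T^2$, where $\Lambda\subset W$ is as follows. For $W=\C$, it is a component of $\{|f-b|=r\}$. For $W=\C^2$, it is the intersection of $\{|f-b|=r\}$ with a level set of $|z_1|^2-|z_2|^2$.

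For $W=\C^2$ put $\omega_0=d\lambda_0$. For $W=\C$, let $\omega_0\geq0$ be a two-form that is positive at $0$ and vanishes on the projections of $\mathcal U$ and of the support of $H$. As in the known weak fillings of these manifolds \cite{MNW}, consider on $W\times\T^2$ the form
\begin{align*}
\omega_\varepsilon&=\omega_0+dx_1\wedge d\theta_1+dx_2\wedge d\theta_2-\varepsilon\,d\theta_1\wedge d\theta_2\\
&=\big(\omega_0+\varepsilon^{-1}dx_1\wedge dx_2\big)-\varepsilon\,d\theta_1'\wedge d\theta_2',
\end{align*}
where $\theta_1'=\theta_1-x_2/\varepsilon$ and $\theta_2'=\theta_2+x_1/\varepsilon$. This is a product of a K\"ahler form on $W$ with an area form on $\T^2$. The first factor is geometrically bounded. For $W=\C$ it is a flat cone at infinity. For $W=\C^2$ it is the graph of the quadratic polynomial $f/\sqrt\varepsilon$ in $\C^3$, which has bounded second fundamental form.

On the support of $H$, the forms $\omega_\varepsilon$ converge smoothly to the symplectic form of $SV$ as $\varepsilon\to0$. So for small $\varepsilon$, the $\omega_\varepsilon$-flow of $H$ still displaces $\mathcal U\times\Sp^1$. In particular it displaces the Lagrangian torus
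$$\Lambda\times\{\theta_2'=0\}\times\Sp^1\subset W\times\T^2\times T^*\Sp^1 .$$

For the product complex structure there are no non-constant holomorphic spheres. A holomorphic disc with boundary on this torus is a disc in $(W,\Lambda)$. If $f$ is non-constant on the disc, its area is at least $\pi r^2/\varepsilon$. If $f$ is constant on it, the disc lies in a point or in a conic $\{z_1z_2=\mathrm{const}\neq0\}\cong\C^*$. In the latter case its boundary lies on a circle $\{|z_1|=\mathrm{const}\}$, so the disc is constant.

By Chekanov's theorem \cite{Ch}, the displacement energy of a closed Lagrangian in a geometrically bounded manifold is at least the minimal area of a non-constant holomorphic sphere or disc. Hence the Hofer length of $H$ is at least $\pi r^2/\varepsilon$ for all small $\varepsilon$, which is absurd.
\end{proof}

\subsection{Proofs of the main theorems.}

\begin{proof}[Proof of Theorem \ref{main}]
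Propositions \ref{stable}, \ref{exists} and \ref{freeprop} show that (iii) implies (ii). By \cite[Theorem 2.3.A]{EP}, (ii) implies (i). If (iii) fails, then $V$ is non-orderable by Section \ref{flexible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
By Theorem \ref{main}, a non-orderable $V$ belongs to one of the three families of Section \ref{flexible}. The claim follows from the opening paragraphs of that section and from Propositions \ref{delzant} and \ref{ot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
For free actions use Proposition \ref{freeprop}. If the action is not free, there are displaceable fibers by \cite[Theorem 1.6]{MP}.
\end{proof}

\end{document}
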